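# Arnold's Sequence and the Periodicity of the Euler Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine the greatest common divisor of every diagonal of the Seidel–Entringer–Arnold triangle. As a consequence, we show that the $k$-th term of a sequence introduced by Arnold in 1991 is the largest integer $N$ such that $N-v_2(N)\le k$. This formula proves two conjectures of Ramassamy. The first states that Arnold's sequence is generated from $(2,4,4,4)$ by a doubling rule. The second gives the exact preperiod and period of the Euler up/down numbers modulo $2^k$. We also locate the entries of least $2$-adic valuation on each diagonal, and we find that the terms of Arnold's sequence are precisely the indices of the diagonals of constant valuation. A treatment of odd prime powers is included, so that the preperiod and the period are obtained for every modulus.

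## 1. Introduction

The Euler number $E_n$ counts the permutations $\sigma_1<\sigma_2>\sigma_3<\cdots$ of $\{1,2,\ldots,n\}$, and
$$
\sum_{n\ge 0}E_n\frac{t^n}{n!}=\sec t+\tan t .
$$
The sequence begins with $1,1,1,2,5,16,61,272$. It is refined by the Entringer numbers $e_{n,i}$, $1\le i\le n$, see [4]. These are given by $e_{1,1}=1$ and, for $n\geq 2$,
$$
e_{n,i}=\sum_{j<i}e_{n-1,j}\quad(n\text{ even}),\qquad
e_{n,i}=\sum_{j\ge i}e_{n-1,j}\quad(n\text{ odd}).\tag{1.1}
$$
They form the Seidel–Entringer–Arnold triangle:
$$
\begin{array}{c|rrrrrrrr}
n\backslash i&1&2&3&4&5&6&7&8\\ \hline
1&1\\
2&0&1\\
3&1&1&0\\
4&0&1&2&2\\
5&5&5&4&2&0\\
6&0&5&10&14&16&16\\
7&61&61&56&46&32&16&0\\
8&0&61&122&178&224&256&272&272
\end{array}
$$
The sequence $(e_{n,i})_{n\ge i}$ is called the $i$-th *diagonal*, since the triangle is usually drawn with centered rows.

Let $v_p$ denote the $p$-adic valuation, with $v_p(0)=\infty$, and write $v=v_2$. Set
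$$
m_i=\min_{n\ge i}v(e_{n,i}),\qquad u_k=\max\{i\ge1: m_i<k\}.
$$
Arnold [1] observed experimentally that $m_i$ is weakly increasing, and he introduced the sequence $(u_k)_{k\ge1}$. Its first terms are
$$
2,\,4,\,4,\,4,\,8,\,8,\,8,\,8,\,10,\,12,\,12,\,16,\,16,\,16,\,16,\,16,\,\ldots .
$$
Note that each $m_i$ is a minimum over infinitely many entries, so these values cannot be certified just by inspecting a finite part of the triangle.

Ramassamy [7] proposed a rule for generating this sequence. Let $X=(x_1,\ldots,x_M)$ be a nonconstant sequence whose length $M$ is a power of two, and let $s$ be the largest index with $x_s\ne x_M$. Define
$$
f(X)=(x_1,\ldots,x_M,\ x_1+x_M,\ldots,x_{s-1}+x_M,\ \underbrace{2x_M,\ldots,2x_M}_{M-s+1}).\tag{1.2}
$$
Since $f(X)$ extends $X$, iterating $f$ produces an infinite sequence, called the *$f$-transform* of $X$.

**Conjecture 1.1** (Ramassamy). *Arnold's sequence is the $f$-transform of $(2,4,4,4)$.*

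The same sequence arises in a periodicity problem. Knuth and Buckholtz [6] proved that $(E_n \bmod q)_{n\geq 0}$ is ultimately periodic for every $q$. Let $s(q)$ be the least $s\ge0$ such that $(E_n\bmod q)_{n\ge s}$ is periodic, and let $d(q)$ be the least period of this tail.

**Conjecture 1.2** (Ramassamy). *For $k\ge1$, we have $s(2^k)=u_k$. Moreover, $d(4)=2$, and $d(2^k)=2^k$ for $k\ne2$.*

We prove both conjectures by establishing the formula
$$
u_k=\max\{N\ge1: N-v(N)\le k\}.\tag{1.3}
$$
The main point is that each diagonal generates the same ideal of $\mathbb Z$ as a tail of the sequence of tangent numbers.

The tools are classical. We use the formal derivative of Chen [2] to set up Seidel's description of the triangle as a difference table, see Dumont [3]. The resulting linear functional is familiar from the umbral calculus, see Gessel [5]. The assertion on $d(2^k)$ is essentially a congruence of Stern [8], which we recover from the first few diagonals.

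For an odd prime $p$, Knuth and Buckholtz found $d(p)$ and showed that $s(p^r)\le r$ and $d(p^r)\mid p^{r-1}d(p)$. Ramassamy conjectured that equality holds in both relations. The second equality is true, while the first fails for $p^r=5^5$. To our recollection, these two facts appear in a recent preprint of B. Güleç, which we have not been able to consult. We claim no priority for them, and we include short proofs in order to cover all moduli.

This paper is organized as follows. In Section 2, we express the Entringer numbers in terms of a formal derivative. In Section 3, we determine the valuations of the diagonals and prove (1.3). Sections 4 and 5 contain the proofs of Conjectures 1.1 and 1.2, respectively. Section 6 deals with odd moduli.

## 2. A Formal Derivative for the Entringer Numbers

In this section, we represent the entries of the triangle as values of a linear functional on polynomials.

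Let $D$ be the formal derivative of the grammar $x\rightarrow x$, that is, the derivation of $\mathbb Q(x)$ with $D(x)=x$. Set $w=2/(x+x^{-1})$. For a polynomial $g(z)$, define
$$
L(g)=g(D)\,w\,\big|_{x=1}.
$$
The Leibniz rule gives
$$
g(D)(x^{\pm1}w)=x^{\pm1}g(D\pm1)\,w.\tag{2.1}
$$
Applying $g(D)$ to the relation $xw+x^{-1}w=2$, we find that
$$
L\big(g(z+1)\big)+L\big(g(z-1)\big)=2g(0).\tag{2.2}
$$

Throughout the paper, we write
$$
y=z+1,\qquad \varepsilon_n=L(z^n),\qquad \tau_n=L(y^n).
$$
The operator $\sum_n D^nt^n/n!$ replaces $x$ with $xe^t$. Thus, by (2.1),
$$
\sum_{n\ge0}\varepsilon_n\frac{t^n}{n!}=\operatorname{sech}t,\qquad
\sum_{n\ge0}\tau_n\frac{t^n}{n!}=e^t\operatorname{sech}t=1+\tanh t .
$$
It follows that $\varepsilon_n=0$ for odd $n$, that $\tau_n=0$ for even $n>0$, and that
$$
(-1)^{\lfloor n/2\rfloor}E_n=
\begin{cases}\varepsilon_n,& n\text{ even},\\ \tau_n,& n\text{ odd}.\end{cases}\tag{2.3}
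$$
In particular, $L$ maps $\mathbb Z[z]$ into $\mathbb Z$.

**Proposition 2.1.** *For $1\le i\le n$, let $a_{n,i}=L(z^{n-i}y^{i-1})$. Then*
$$
e_{n,i}=(-1)^{\lfloor (n-1)/2\rfloor}a_{n,i}.
$$

*Proof.* Clearly $a_{1,1}=1$. Since $y-z=1$, we have $a_{n,i+1}-a_{n,i}=a_{n-1,i}$ for $1\le i<n$.

If $n$ is even, then $a_{n,1}=\varepsilon_{n-1}=0$, and so $a_{n,i}=\sum_{j<i}a_{n-1,j}$. If $n\ge3$ is odd, then $a_{n,n}=\tau_{n-1}=0$, and so $a_{n,i}=-\sum_{j\ge i}a_{n-1,j}$. Comparing with (1.1), we obtain the assertion by induction on $n$. ∎

We shall also need the following congruence.

**Proposition 2.2.** *For every odd positive integer $q$ and every $g\in\mathbb Z[z]$,*
$$
L(g)\equiv\sum_{j=0}^{q-1}(-1)^jg(2j+1)\pmod q.\tag{2.4}
$$

*Proof.* By (2.2), $L(g(z+2j))+L(g(z+2j+2))=2g(2j+1)$. Taking the alternating sum over $0\le j<q$, we get
$$
L\big(g(z)\big)+L\big(g(z+2q)\big)=2\sum_{j=0}^{q-1}(-1)^jg(2j+1).
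$$
Since $g(z+2q)-g(z)\in2q\,\mathbb Z[z]$, this implies (2.4). ∎

## 3. The Valuations of the Diagonals

In this section, we compute $m_i$ and $u_k$, and we describe the entries at which the minimum $m_i$ is attained. For $N\ge1$, let
$$
h(N)=N-v(N).
$$
Note that $h(N)\ge1$ and that $h(N)$ tends to infinity with $N$.

**Theorem 3.1.** *For $i\ge1$, the greatest common divisor of the $i$-th diagonal is $2^{m_i}$, and*
$$
m_i=\min_{N\ge i}h(N)-1.\tag{3.1}
$$
*Consequently, $m_i$ is weakly increasing, and for $k\ge1$,*
$$
u_k=\max\{N\ge1:h(N)\le k\}.\tag{3.2}
$$

*Proof.* Expanding $z^{n-i}=(y-1)^{n-i}$ in the definition of $a_{n,i}$, we get
$$
a_{n,i}=\sum_{N=i}^{n}(-1)^{n-N}\binom{n-i}{N-i}\tau_{N-1}.\tag{3.3}
$$
Conversely, for $N\ge i$, expanding $y^{N-1}=(z+1)^{N-i}y^{i-1}$ gives
$$
\tau_{N-1}=\sum_{n=i}^{N}\binom{N-i}{n-i}a_{n,i}.
$$
By Proposition 2.1, these two relations show that
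$$
\gcd\{e_{n,i}:n\ge i\}=\gcd\{\tau_{N-1}:N\ge i\}.\tag{3.4}
$$

Let $p$ be an odd prime. By (2.4) and Fermat's theorem, $\tau_{1+l(p-1)}\equiv\tau_1=1\pmod p$ for all $l\ge0$. Hence $p$ does not divide the right-hand side of (3.4), which is therefore a power of two.

Call $N$ *admissible* if $N=1$ or $N$ is even. If $N$ is not admissible, then $\tau_{N-1}=0$. For even $N$, the expansion of $\tanh t$ in terms of Bernoulli numbers reads
$$
\tau_{N-1}=\frac{2^N(2^N-1)B_N}{N},
$$
and $v(B_N)=-1$ by the von Staudt–Clausen theorem. Together with $\tau_0=1$, this yields
$$
v(\tau_{N-1})=h(N)-1\qquad\text{for admissible }N.\tag{3.5}
$$
Thus $m_i$ is the minimum of $h(N)-1$ over admissible $N\ge i$. The restriction to admissible $N$ can be dropped, because
$$
h(N+1)\le N=h(N)\qquad\text{for odd }N.\tag{3.6}
$$
This proves (3.1).

Finally, $m_i<k$ if and only if $h(N)\le k$ for some $N\ge i$. This gives (3.2), and the proof is complete. ∎

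It follows from (3.2) and (3.6) that $u_k$ is always even.

To locate the entries of least valuation, let $K_i$ be the set of admissible integers $N\ge i$ with $h(N)=m_i+1$. This set is finite and nonempty.

**Theorem 3.2.** *For $n\ge i\ge1$,*
$$
\frac{e_{n,i}}{2^{m_i}}\equiv\sum_{N\in K_i}\binom{n-i}{N-i}\pmod 2.\tag{3.7}
$$
*Moreover, all entries of the $i$-th diagonal have the same $2$-adic valuation if and only if $i$ is a term of Arnold's sequence.*

*Proof.* Dividing (3.3) by $2^{m_i}$ and using (3.5), we obtain (3.7).

The functions $t\mapsto\binom tj$ on the nonnegative integers are linearly independent modulo $2$, since Pascal's matrix is unitriangular. Hence the right-hand side of (3.7) is odd for all $n\ge i$ if and only if $K_i=\{i\}$.

If $i=u_k$, then $i$ is even and $h(N)>k\ge h(i)$ for all $N>i$, so that $K_i=\{i\}$. Conversely, assume that $K_i=\{i\}$. Then $h(N)>h(i)$ for all even $N>i$. By (3.6), the same holds for all odd $N>i$. Thus $i=u_{h(i)}$. ∎

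For example, $m_5=4$ and $K_5=\{6,8\}$. The number $\binom{n-5}1+\binom{n-5}3$ is odd exactly when $n\equiv2\pmod4$. So every entry of the fifth diagonal
$$
0,\ 16,\ 32,\ 224,\ 1024,\ 5296,\ \ldots
$$
is divisible by $16$, and the entries not divisible by $32$ are those in rows $6,10,14,\ldots$.

## 4. The Doubling Rule

In this section, we prove Conjecture 1.1.

**Theorem 4.1.** *Arnold's sequence is the $f$-transform of $(2,4,4,4)$.*

To prove this theorem, we need the following property of $h$.

**Lemma 4.2.** *Let $M=2^a$ with $a\ge2$. Then $h(M+j)=M+h(j)$ for $1\le j<M$, and $h(N)>M$ for all $N>M$.*

*Proof.* The first assertion holds because $v(M+j)=v(j)$. It implies the second assertion for $M<N<2M$. For $N\ge2M\ge8$, we have $h(N)\ge N-\log_2N>N/2\ge M$. ∎

*Proof of Theorem 4.1.* The values of $h$ at $1,2,3,4$ are $1,1,3,2$, and $h(N)>4$ for $N>4$. By (3.2), $(u_1,u_2,u_3,u_4)=(2,4,4,4)$. It remains to show that for $M=2^a$ with $a\ge2$,
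$$
f(u_1,\ldots,u_M)=(u_1,\ldots,u_{2M}).\tag{4.1}
$$

By Lemma 4.2, $u_k\le M$ for $k\le M$. Since $h(M)=M-a$, we see that
$$
u_k<M\quad(1\le k<M-a),\qquad u_k=M\quad(M-a\le k\le M).\tag{4.2}
$$
Hence $u_M=M$, and the index $s$ in (1.2) equals $M-a-1\ge1$.

Applying (4.2) with $2M$ in place of $M$, we find that $u_{M+k}=2M$ for $s\le k\le M$, and that $u_{M+k}<2M$ for $1\le k<s$. In the latter case we also have $u_{M+k}>M$, since $h(M+1)=M+1$. Therefore, for $1\le k<s$, Lemma 4.2 gives
$$
u_{M+k}=M+\max\{1\le j<M:h(j)\le k\}=M+u_k,
$$
where the last step uses $u_k<M$. These are the values prescribed by (1.2), and so (4.1) holds. ∎

## 5. Euler Numbers Modulo Powers of Two

In this section, we prove Conjecture 1.2.

**Theorem 5.1.** *For $k\ge1$, we have $s(2^k)=u_k$. Moreover, $d(2)=d(4)=2$, and $d(2^k)=2^k$ for $k\ge3$.*

We first derive some congruences for the secant numbers from the results of Section 3. Relation (5.1) below is due to Stern [8].

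**Lemma 5.2.** *Let $n\ge0$ and $P>0$ be even. Then $\varepsilon_n$ is odd, $\varepsilon_{n+2}+\varepsilon_n\equiv0\pmod4$, and*
$$
v(\varepsilon_{n+P}-\varepsilon_n)=v(P).\tag{5.1}
$$

*Proof.* Up to sign, $L(z^ny^j)$ is the entry $e_{n+j+1,\,j+1}$. We have $m_2=0$, $K_2=\{2\}$, $m_3=1$ and $K_3=\{4\}$. Since $n$ is even, (3.7) shows that
$$
L(z^ny)\equiv1\pmod2,\qquad L(z^ny^2)\equiv0\pmod4.\tag{5.2}
$$
As $\varepsilon_{n+1}=0$, these two numbers equal $\varepsilon_n$ and $\varepsilon_{n+2}+\varepsilon_n$, respectively. This proves the first two assertions.

From $z^P=(1-y)^P$, we get
$$
\varepsilon_{n+P}-\varepsilon_n=\sum_{j=1}^P(-1)^j\binom PjL(z^ny^j).
$$
By (5.2), the term $j=1$ has valuation $v(P)$. Since $v\binom Pj\ge v(P)-v(j)$, it suffices to show that $v(L(z^ny^j))>v(j)$ for $j\ge2$.

For $j=2$, this is contained in (5.2). For $j=3$, it follows from $m_4=1$. For $j\ge4$, let $2^a$ be the largest power of two not exceeding $j$. Then (3.1) and Lemma 4.2 give $m_{j+1}\ge2^a>a\ge v(j)$, as required. ∎

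We also use the following observation. Two periodic sequences that eventually agree must agree wherever both are defined. Hence, if $(F_n)_{n\ge0}$ is periodic modulo $q$ and $F_n\equiv E_n\pmod q$ for all large $n$, then
$$
s(q)=1+\max\{n\ge0:E_n\not\equiv F_n \pmod q\},\tag{5.3}
$$
provided that this set is nonempty.

*Proof of Theorem 5.1.* Let $F_n=E_n$ for even $n$, and let $F_n=0$ for odd $n$. By (2.3) and Lemma 5.2, $(F_n)$ has least period $2$ both modulo $2$ and modulo $4$.

If $4\mid P$ and $n$ is even, then (2.3) and (5.1) give $v(F_{n+P}-F_n)=v(P)$. So for $k\ge3$, the number $2^k$ is a period of $(F_n)$ modulo $2^k$, whereas $2^{k-1}$ is not. Thus the least period is $2^k$.

By (2.3) and (3.5), we have $E_n\not\equiv F_n\pmod{2^k}$ if and only if $N=n+1$ is even and $h(N)\le k$. There are only finitely many such $n$, so $d(2^k)$ is the period found above. Since $u_k$ is even, (3.2) shows that the largest such $N$ is $u_k$. It now follows from (5.3) that $s(2^k)=u_k$. ∎

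## 6. Euler Numbers Modulo Odd Prime Powers

In this section, we apply Proposition 2.2 to the remaining prime powers.

**Theorem 6.1.** *Let $p$ be an odd prime, let $r\ge1$, and put $c=\operatorname{lcm}(4,p-1)$. Then*
$$
s(p^r)=1+\max\{n\ge0:n+v_p(E_n)<r\},\qquad d(p^r)=p^{r-1}c .
$$

*Proof.* Let $q=p^r$, and let $\delta\in\{0,1\}$ be the residue of $n$ modulo $2$. By (2.3) and (2.4),
$$
E_n\equiv(-1)^{\lfloor n/2\rfloor}\sum_{j=0}^{q-1}(-1)^j(2j+1+\delta)^n\pmod q.\tag{6.1}
$$
Let $F_n$ be obtained from the right-hand side by omitting the terms with $p\mid 2j+1+\delta$. By Euler's theorem, $(F_n)_{n\ge0}$ has period $p^{r-1}c$ modulo $q$.

The omitted terms are those with $2j+1+\delta=p(2l+1+\delta)$, where $0\le l<q/p$. For these terms, the parity of $j-l$ does not depend on $l$. Applying (6.1) with $q/p$ in place of $q$, we get
$$
E_n-F_n\equiv\pm p^nE_n\pmod q
$$
for $n\ge1$. This also holds for $n=0$, since $\sum_{l<q/p}(-1)^l=1$. The formula for $s(p^r)$ now follows from (5.3), and we see that $d(p^r)\mid p^{r-1}c$.

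Next we compute $d(p)$. Let $\iota$ be a square root of $-1$ in an extension of $\mathbb F_p$. For $n\ge1$, relations (2.3) and (2.4) give, in this field,
$$
E_n=\iota^{-n}(\varepsilon_n+\iota\tau_n)=\sum_{\alpha\in\mathbb F_p^*}\gamma_\alpha(\alpha/\iota)^n,
$$
where each $\gamma_\alpha$ has the form $\pm1\pm\iota$ and is therefore nonzero. Geometric sequences with distinct nonzero ratios are linearly independent. Hence $P$ is an eventual period if and only if $(\alpha/\iota)^P=1$ for all $\alpha$, that is, $c\mid P$. Thus $d(p)=c$.

Now let $r\ge2$. Since $c\mid d(p^r)\mid p^{r-1}c$, it remains to show that $Q=p^{r-2}c$ is not an eventual period. For $p\nmid b$, write $b^Q\equiv1+p^{r-1}\lambda(b)\pmod q$ with $\lambda(b)\in\mathbb F_p$. By the binomial theorem, $\lambda(1+pl)=cl$. For $n\ge r$, congruence (2.4) yields
$$
\varepsilon_{n+Q}-\varepsilon_n\equiv p^{r-1}\sum_{\alpha\in\mathbb F_p^*}\beta_\alpha\alpha^n\pmod q,
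\qquad
\beta_\alpha=\sum_{\substack{0\le j<q\\ 2j+1\equiv\alpha\ (\mathrm{mod}\ p)}}(-1)^j\lambda(2j+1).
$$
The terms of $\beta_1$ are those with $j=pl$. So, in $\mathbb F_p$,
$$
\beta_1=2c\sum_{l=0}^{p^{r-1}-1}(-1)^l\,l=c\,(p^{r-1}-1)\ne0 .
$$
By linear independence, $\varepsilon_{n+Q}\not\equiv\varepsilon_n\pmod q$ for arbitrarily large $n$. Every such $n$ is even, since otherwise both sides vanish. As $4\mid Q$, we conclude from (2.3) that $E_{n+Q}\not\equiv E_n\pmod q$ for these $n$. This completes the proof. ∎

In particular, $s(p^r)=r$ if and only if $p\nmid E_{r-1}$. For example, $E_3=2$ and $E_4=5$ give $s(5^5)=4$.

By the Chinese remainder theorem, for $q=p_1^{r_1}\cdots p_l^{r_l}$ we have
$$
s(q)=\max_j s(p_j^{r_j}),\qquad d(q)=\operatorname{lcm}_j\, d(p_j^{r_j}).
$$
Thus Theorems 3.1, 5.1 and 6.1 determine the preperiod and the period of the Euler numbers for every modulus.
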